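\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newcommand\abs[1]{\lvert #1\rvert}
\newcommand\spn[1]{\langle #1\rangle}
\newcommand\F{\mathbb F}
\newcommand\V{\mathcal V}
\newcommand\reach{\rightsquigarrow}
\newcommand\Stop{\operatorname{Stop}}
\newcommand\Gap{\operatorname{Gap}}
\newcommand\Walk{\operatorname{Path}}
\newcommand\Hlineny{Hlin{\v e}n{\'y}}

\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{COR}[THM]{Corollary}
\newtheorem*{THMMAIN}{Theorem \ref{thm:main}}
\newtheorem{QUE}{Question}

\begin{document}
\title[A short proof for the ``art of trellis decoding'']{A short proof that the ``art of trellis decoding'' is fixed-parameter tractable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An ordering $V_1,\ldots,V_n$ of subspaces has width at most $k$ if $V_1+\cdots+V_i$ meets $V_{i+1}+\cdots+V_n$ in dimension at most $k$ for every $i$. Jeong, Kim, and Oum proved that, over a fixed finite field, finding such an ordering is fixed-parameter tractable, with a running time cubic in $n$. Their theorem covers the trellis-width of linear codes, the path-width of represented matroids, and the linear rank-width of graphs.

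We give a short, self-contained proof of this theorem. Using submodularity alone, we write a recursive formula which says that an ordering of width at most $k$ exists. A finite automaton evaluates this formula on the trellis of any ordering of width at most $3k$, and iterative compression completes the algorithm.

Earlier proofs rest on typical sequences or on the finiteness of the set of excluded minors. Ours uses neither, and it needs no branch-decomposition.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

A linear code over a finite field $\F$ can be decoded by finding a shortest path in a \emph{trellis}, a layered directed graph whose labeled paths spell the codewords. If a generator matrix has columns $v_1,\ldots,v_n$, then layer $i$ of the smallest trellis has as many vertices as $\spn{v_1,\ldots,v_i}\cap\spn{v_{i+1},\ldots,v_n}$ has vectors; see Vardy~\cite{Vardy}. The cost of decoding thus depends on the order of the coordinates, and choosing this order well is what Massey~\cite{Massey} called the ``art of trellis decoding''. With subspaces in place of vectors, the problem reads as follows.
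\begin{description}
\item[Input] Subspaces $V_1,\ldots,V_n$ of $\F^r$ and an integer $k\ge0$.
\item[Parameter] $k$.
\item[Problem] Find an ordering $e_1,\ldots,e_n$ of $\{1,\ldots,n\}$ such that
\[
\dim\bigl((V_{e_1}+\cdots+V_{e_i})\cap(V_{e_{i+1}}+\cdots+V_{e_n})\bigr)\le k\qquad(1\le i<n),
\]
or report that there is none.
\end{description}
Such an ordering is a \emph{linear layout of width at most $k$}. Kashyap~\cite{Kashyap} showed that the problem is NP-hard, already for subspaces of dimension one. An algorithm of Nagamochi~\cite{Nagamochi} solves it in polynomial time for each fixed $k$, with an exponent that grows with $k$.

\subsection*{Our contribution}
We give a new proof of the main theorem of Jeong, Kim, and Oum~\cite{JKO}.

\begin{THMMAIN}
Fix a finite field $\F$. There are a computable function $f$ and an algorithm with the following property. The algorithm receives an integer $k\ge0$ and $n$ subspaces of $\F^r$, described by spanning sets with $m$ vectors in total. In time $O(f(k)n^3+rm^2)$, it returns a linear layout of width at most $k$ or correctly reports that there is none.
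\end{THMMAIN}

Two approaches to this theorem were known.
\begin{itemize}
\item The original proof~\cite{JKO} is by dynamic programming on a branch-decomposition. It extends the typical sequences of Bodlaender and Kloks~\cite{BK} to ``$B$-trajectories'' and develops rules for comparing, compressing, projecting, and merging them. For the cubic bound, it takes the branch-decomposition from the algorithm of \Hlineny{} and Oum~\cite{HO}. The faster algorithm of Choi, Korhonen, and Oum~\cite{CKO} for matroids also relies on~\cite{JKO}.
\item For matroids, \Hlineny~\cite{Hlineny18} gave a simpler construction, which builds the layout one element at a time by calling a decision algorithm on matroids with added gadgets. The decision algorithm tests for excluded minors, so it depends on the well-quasi-ordering theorem of Geelen, Gerards, and Whittle~\cite{GGW} and is not uniform in $k$. Kant\'e, Kim, Kwon, and Oum~\cite{KKKO} later bounded the size of the excluded minors, but their proof again uses $B$-trajectories.
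\end{itemize}
Our proof uses submodularity, Gaussian elimination, and the textbook constructions on finite automata. It relies on no result from the papers above. As in~\cite{JKO}, the theorem does not specify $f$. Our $f$ grows much faster than the cost of the dynamic programming in~\cite{JKO}; see Section~\ref{sec:disc}.

\subsection*{Proof overview}
Regard a layout as a chain of sets that grows one element at a time. A chain from $S$ to $T$ can be rerouted through any minimum cut between $S$ and $T$ without increasing its width. If no minimum cut lies strictly between $S$ and $T$, then fixing the first and the last step of the chain raises the value of the minimum cut, and this can happen at most $k+1$ times. These two facts are known. Arguments of this kind drive the $n^{O(k)}$-time algorithms of Tamaki~\cite{Tamaki} and Nagamochi~\cite{Nagamochi}, and our recursion is closest to the one of Kitsunai, Kobayashi, and Tamaki~\cite{KKT} for directed path-width.

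The step that is new, to our knowledge, is to read the recursion as a formula. Since \emph{every} minimum cut is a safe place to split, all the splitting at one value of the cut can be replaced by one universal quantifier over pairs of consecutive minimum cuts. The result is a formula, with quantifiers over sets, whose length depends only on $k$. Given a layout of width at most $3k$, its trellis is a word over a bounded alphabet, and a finite automaton can evaluate the formula on that word.

The remaining ideas are borrowed, and we include their proofs. The passage to automata is a version for words of a theorem of \Hlineny~\cite{Hlineny06} on represented matroids. The layout is built element by element, as in~\cite{Hlineny18}. The preprocessing, the description of boundary spaces by a row-reduced matrix, and the use of iterative compression follow~\cite{JKO}.

Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:formula} gives the formula, and Section~\ref{sec:automaton} turns it into an automaton. Section~\ref{sec:algorithm} presents the algorithm and proves Theorem~\ref{thm:main}. Section~\ref{sec:app} treats matroids and graphs, and Section~\ref{sec:disc} contains closing remarks.

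\section{Preliminaries}\label{sec:prelim}

Throughout, $\F$ is a fixed finite field and $k\ge0$ is an integer. We write $[n]=\{1,\ldots,n\}$. The notation $O_k(\cdot)$ hides a factor that is a computable function of $k$.

\subsection{Subspace arrangements}
A \emph{subspace arrangement} is a finite family $(V_e)_{e\in E}$ of subspaces of $\F^r$. For $X\subseteq E$, let
\[
\spn X=\sum_{e\in X}V_e,\qquad \partial(X)=\spn X\cap\spn{E-X},\qquad \lambda(X)=\dim\partial(X).
\]
We call $\partial(X)$ the \emph{boundary space} of $X$. A \emph{linear layout} is an ordering $e_1,\ldots,e_\ell$ of $E$, and its \emph{width} is the maximum of $\lambda(\{e_1,\ldots,e_i\})$ over $0\le i\le\ell$.

Clearly $\lambda(X)=\lambda(E-X)\ge0$ and $\lambda(\emptyset)=\lambda(E)=0$. Moreover, $\lambda$ is \emph{submodular}:
\[
\lambda(X)+\lambda(Y)\ge\lambda(X\cap Y)+\lambda(X\cup Y).
\]
Indeed, $\lambda(X)=\dim\spn X+\dim\spn{E-X}-\dim\spn E$, and $X\mapsto\dim\spn X$ is submodular because $\spn{X\cup Y}=\spn X+\spn Y$ and $\spn{X\cap Y}\subseteq\spn X\cap\spn Y$.

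A \emph{dependency} is a family $(v_e)_{e\in E}$ with $v_e\in V_e$ and $\sum_{e\in E}v_e=0$. Directly from the definitions,
\begin{equation}\label{eq:dep}
\partial(X)=\Bigl\{\sum_{e\in X}v_e : (v_e)_{e\in E}\text{ is a dependency}\Bigr\}.
\end{equation}

\subsection{Regular properties}
We consider tuples of words of a common length $\ell$, each word over its own finite alphabet. An automaton reads such a tuple from left to right, seeing the $i$-th letters of all the words at step $i$. A property of tuples is \emph{regular} if some finite automaton accepts exactly the tuples that have it. We identify a subset of $[\ell]$ with its characteristic word in $\{0,1\}^\ell$.

Write $X\lessdot Y$ if $X\subseteq Y$ and $\abs{Y-X}=1$. Each of the properties $X=Y$, $X\subseteq Y$, $X\subsetneq Y$, $X\lessdot Y$, and $X=[\ell]$ is recognized by an automaton with at most three states. The following lemma is classical~\cite{Buchi,RS}.

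\begin{LEM}\label{lem:closure}
A property built from regular properties by Boolean connectives and by quantifiers over words of length $\ell$ is regular. A deterministic automaton for it can be computed from automata for its constituents.
\end{LEM}
\begin{proof}
The subset construction makes any automaton deterministic. For a negation, exchange the accepting and rejecting states of a deterministic automaton. For a conjunction, run two automata in parallel, each on its own arguments. For an existential quantifier, guess the letters of the quantified word nondeterministically. The other connectives and the universal quantifier reduce to these.
\end{proof}

\section{A formula for path-width}\label{sec:formula}

In this section we use only that $\lambda$ is a submodular function from the subsets of $E$ to the nonnegative integers. For $S\subseteq T\subseteq E$, let $[S,T]=\{Z:S\subseteq Z\subseteq T\}$. We write $S\reach T$ if there is a chain
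\[
S=X_0\lessdot X_1\lessdot\cdots\lessdot X_p=T\qquad(p\ge0)
\]
with $\lambda(X_i)\le k$ for all $0\le i\le p$. Linear layouts of width at most $k$ correspond exactly to the chains witnessing $\emptyset\reach E$.

\begin{LEM}\label{lem:split}
If $S\reach T$ and $Z$ minimizes $\lambda$ on $[S,T]$, then $S\reach Z$ and $Z\reach T$.
\end{LEM}
\begin{proof}
Let $X_0,\ldots,X_p$ witness $S\reach T$. Both $X_i\cap Z$ and $X_i\cup Z$ lie in $[S,T]$, so both have value at least $\lambda(Z)$. By submodularity the sum of their values is at most $k+\lambda(Z)$, so both have value at most $k$. After repetitions are removed, the sets $X_i\cap Z$ witness $S\reach Z$ and the sets $X_i\cup Z$ witness $Z\reach T$.
\end{proof}

Given $S\subseteq T$ and an integer $j$, we define \emph{stops} and \emph{gaps} by
\begin{align*}
\Stop_j(Z)&:\quad S\subseteq Z\subseteq T\ \wedge\ \bigl(Z=S\ \vee\ Z=T\ \vee\ \lambda(Z)\le j\bigr),\\
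\Gap_j(C,D)&:\quad \Stop_j(C)\wedge\Stop_j(D)\wedge C\subsetneq D\wedge\neg\exists Z\,\bigl(\Stop_j(Z)\wedge C\subsetneq Z\subsetneq D\bigr).
\end{align*}
Let $\Phi_{k+1}(S,T)$ be false. For $j=k,k-1,\ldots,0$, let $\Phi_j(S,T)$ be the formula
\begin{multline*}
\lambda(S)\le k\ \wedge\ \lambda(T)\le k\ \wedge\ \forall C,D\ \Bigl[\Gap_j(C,D)\rightarrow\\
\Bigl(C\lessdot D\ \vee\ \exists S',T'\,\bigl(C\lessdot S'\subseteq T'\lessdot D\ \wedge\ \Phi_{j+1}(S',T')\bigr)\Bigr)\Bigr].
\end{multline*}

\begin{PROP}\label{prop:formula}
Let $0\le j\le k+1$ and $S\subseteq T\subseteq E$. If $\lambda\ge j$ on $[S,T]$, then $\Phi_j(S,T)$ holds if and only if $S\reach T$. In particular, $\Phi_0(S,T)$ is equivalent to $S\reach T$ for all $S\subseteq T\subseteq E$.
\end{PROP}
\begin{proof}
We use downward induction on $j$. For $j=k+1$ both statements are false, as $\lambda(S)>k$. Let $j\le k$. Both statements imply $\lambda(S)\le k$ and $\lambda(T)\le k$, so we may assume these inequalities. Then every stop has value at most $k$.

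Let $(C,D)$ be a gap. If $C\lessdot S'\subseteq T'\lessdot D$, then $[S',T']$ contains no stop, so $\lambda\ge j+1$ on $[S',T']$. By induction, $\Phi_{j+1}(S',T')$ is equivalent to $S'\reach T'$. Since $C$ and $D$ have value at most $k$, the second line of the formula therefore says exactly that $C\reach D$. It remains to prove that
\[
S\reach T\quad\text{if and only if}\quad C\reach D\text{ for every gap }(C,D).
\]

Suppose that $S\reach T$, and let $(C,D)$ be a gap. Either $C=S$, or $\lambda(C)=j$ and $C$ minimizes $\lambda$ on $[S,T]$. Hence $C\reach T$ by Lemma~\ref{lem:split}. Either $D=T$, or $\lambda(D)=j$ and $D$ minimizes $\lambda$ on $[C,T]$. Hence $C\reach D$ by the same lemma.

Conversely, take a maximal family of stops that is totally ordered by inclusion. It starts at $S$ and ends at $T$, and any two consecutive members form a gap. Concatenating the chains for these gaps shows that $S\reach T$.
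\end{proof}

\section{An automaton on trellises}\label{sec:automaton}

Consider an arrangement whose subspaces have dimension at most $3k$, together with a linear layout of width at most $3k$. Name the elements by their positions, so that $E=[\ell]$ and the layout is $1,\ldots,\ell$. By padding bases with zero columns, choose $r\times3k$ matrices $M_1,\ldots,M_\ell$ and $N_0,\ldots,N_\ell$ such that $M_i$ has column space $V_i$ and $N_i$ has column space $\partial([i])$. Note that $N_0=N_\ell=0$. Let $Q=\F^{3k}$ and
\[
\tau_i=\{(s,x,s')\in Q^3 : N_{i-1}s+M_ix=N_is'\}.
\]
We call the word $\tau=\tau_1\cdots\tau_\ell$ a \emph{trellis} of the layout. Its letters are subsets of $Q^3$, so its alphabet depends only on $k$. This is essentially the trellis of Bahl, Cocke, Jelinek, and Raviv~\cite{BCJR}: a triple $(s,x,s')\in\tau_i$ is an arc with label $x$ from vertex $s$ of layer $i-1$ to vertex $s'$ of layer~$i$.

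For a word $x\in Q^\ell$, let $\Walk(\tau,x)$ be the property that there are $s_0,\ldots,s_\ell\in Q$ with $(s_{i-1},x_i,s_i)\in\tau_i$ for all $i\in[\ell]$. It is regular, because a nondeterministic automaton with state set $Q$ can guess the $s_i$.

\begin{LEM}\label{lem:path}
If $\tau$ is a trellis, then $\Walk(\tau,x)$ holds if and only if $\sum_{i=1}^\ell M_ix_i=0$.
\end{LEM}
\begin{proof}
If $s_0,\ldots,s_\ell$ exist, then the sum telescopes to $N_\ell s_\ell-N_0s_0=0$. Conversely, if the sum is zero, then $M_1x_1+\cdots+M_ix_i\in\partial([i])$ by~\eqref{eq:dep}, and we choose $s_i$ so that this partial sum equals $N_is_i$.
\end{proof}

\begin{LEM}\label{lem:lambda}
From $k$ and $j\ge0$ one can compute a finite automaton that, for every trellis $\tau$ and every $X\subseteq E$, accepts $(\tau,X)$ if and only if $\lambda(X)\le j$.
\end{LEM}
\begin{proof}
By~\eqref{eq:dep} and Lemma~\ref{lem:path}, $\partial(X)$ consists of the vectors $\sum_{i\in X}M_ix_i$ for which $\Walk(\tau,x)$ holds. We have $\lambda(X)>j$ if and only if some $j+1$ of these vectors are linearly independent. For words $x^0,\ldots,x^j\in Q^\ell$ and $c=(c_0,\ldots,c_j)\in\F^{j+1}$, define $y^c\in Q^\ell$ by
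\[
y^c_i=\begin{cases}c_0x^0_i+\cdots+c_jx^j_i&\text{if }i\in X,\\0&\text{otherwise.}\end{cases}
\]
Then $\sum_{i=1}^\ell M_iy^c_i=\sum_{t=0}^jc_t\sum_{i\in X}M_ix^t_i$. By Lemma~\ref{lem:path} again, $\lambda(X)>j$ is equivalent to
\[
\exists x^0,\ldots,x^j\ \Bigl(\bigwedge_{t=0}^j\Walk(\tau,x^t)\ \wedge\bigwedge_{c\in\F^{j+1}-\{0\}}\neg\Walk(\tau,y^c)\Bigr).
\]
For each of the finitely many $c$, the $i$-th letter of $y^c$ is determined by the $i$-th letters of $X,x^0,\ldots,x^j$. So $\Walk(\tau,y^c)$ is a regular property of $(\tau,X,x^0,\ldots,x^j)$, and Lemma~\ref{lem:closure} applies.
\end{proof}

\begin{PROP}\label{prop:automaton}
From $k$ one can compute a deterministic finite automaton $\mathcal A_k$ that, for every trellis $\tau$ and all $X,Y\subseteq E$, accepts $(\tau,X,Y)$ if and only if $X\lessdot Y$ and $Y\reach E$.
\end{PROP}
\begin{proof}
By Proposition~\ref{prop:formula}, the condition is equivalent to $X\lessdot Y\wedge\exists T\,(T=[\ell]\wedge\Phi_0(Y,T))$. This formula depends only on $k$. Its atoms are the relations between sets listed before Lemma~\ref{lem:closure} and inequalities $\lambda(Z)\le j$ with $0\le j\le k$. Apply Lemmas~\ref{lem:lambda} and~\ref{lem:closure}.
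\end{proof}

\section{An algorithm}\label{sec:algorithm}

The input consists of $k$ and of $r\times d_e$ matrices $G_e$ with column spaces $V_e$, for $e\in[n]$. Let $m=\sum_e d_e$. We may assume that $n,r\ge1$.

\subsection{Preprocessing}
We first bound the dimensions of the subspaces and of the ambient space.

\begin{LEM}\label{lem:pre}
In time $O(n+rm^2)$, we can either conclude that there is no linear layout of width at most $k$, or find a matrix $A=(A_1\ \cdots\ A_n)$ in reduced row echelon form, without zero rows, such that each block $A_e$ has at most $2k$ columns and the column spaces of the blocks define the same function $\lambda$ as the input.
\end{LEM}
\begin{proof}
By~\eqref{eq:dep}, every dependency satisfies $v_e\in\partial(\{e\})$ for all $e$. Hence replacing each $V_e$ by its subspace $\partial(\{e\})$ preserves the set of dependencies, and by~\eqref{eq:dep} it preserves $\lambda$.

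To carry out this replacement, compute a basis of the kernel of $(G_1\ \cdots\ G_n)$ in time $O(rm^2)$. Then $\partial(\{e\})$ is spanned by the vectors $G_ez_e$, where $z=(z_1,\ldots,z_n)$ runs over the at most $m$ vectors of this basis. Computing these vectors and extracting a basis from them takes time $O(rmd_e)$, as there are at most $d_e$ pivots. The total is $O(n+rm^2)$.

If $X$ is the set of elements preceding $e$ in a layout of width at most $k$, then submodularity and symmetry give $\lambda(\{e\})\le\lambda(X\cup\{e\})+\lambda([n]-X)\le2k$. So we may reject if one of the new bases has more than $2k$ vectors. Otherwise write the bases side by side, row reduce, and delete the zero rows. This takes time $O(rm^2)$ and preserves the rank of every set of columns, hence also $\lambda$.
\end{proof}

From now on $V_e$ is the column space of $A_e$, and $\V_\ell=(V_e)_{e\in[\ell]}$ for $\ell\le n$. Since $A$ has no more rows than columns, all vectors have at most $2kn$ coordinates.

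\subsection{Preparing a trellis}
All boundary spaces of a layout can be found in two sweeps.

\begin{LEM}\label{lem:trellis}
Given a linear layout of $\V_\ell$ of width at most $3k$, we can compute a trellis of it in time $O_k(n^2)$.
\end{LEM}
\begin{proof}
We work in $\V_\ell$, so $E=[\ell]$. Assign each row of $A$ to the index $e$ such that its pivot lies in $A_e$. For $X\subseteq E$, let $\pi_X$ be the projection that keeps the coordinates assigned to elements of $X$ and sets the others to zero. The pivot columns are unit vectors, so the image of $\pi_X$ lies in $\spn X$. The rows assigned to indices larger than $\ell$ vanish on $A_1,\ldots,A_\ell$. Thus, with $Y=E-X$, we have $v=\pi_Xv+\pi_Yv$ for all $v\in\spn E$. It follows that
\begin{equation}\label{eq:boundary}
\partial(X)=\pi_Y\spn X+\pi_X\spn Y.
\end{equation}
Indeed, each $v\in\partial(X)$ equals $\pi_Yv+\pi_Xv$ and so lies in the right side. Conversely, if $v\in\spn X$, then $\pi_Yv=v-\pi_Xv$ lies in both $\spn Y$ and $\spn X$, and symmetrically for $v\in\spn Y$.

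Let $e_1,\ldots,e_\ell$ be the layout, $X_i=\{e_1,\ldots,e_i\}$, $Y_i=E-X_i$, and $P_i=\pi_{Y_i}\spn{X_i}$. By~\eqref{eq:boundary}, $\dim P_i\le3k$. Also $P_0=\{0\}$ and, since $Y_i\subseteq Y_{i-1}$,
\[
P_i=\pi_{Y_i}(P_{i-1}+V_{e_i}).
\]
So we obtain a basis of $P_i$ from a basis of $P_{i-1}$ by elimination on at most $5k$ vectors, in time $O_k(n)$. The same sweep from the right gives bases of the spaces $\pi_{X_i}\spn{Y_i}$, and then~\eqref{eq:boundary} gives bases of the spaces $\partial(X_i)$. Finally, each letter $\tau_i$ is found in time $O_k(n)$ by testing all triples in $Q^3$.
\end{proof}

\subsection{Constructing a linear layout}
The automaton now tells us which element to place next.

\begin{PROP}\label{prop:compress}
Given a linear layout of $\V_\ell$ of width at most $3k$, we can, in time $O_k(n^2)$, find one of width at most $k$ or conclude that there is none.
\end{PROP}
\begin{proof}
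Compute $\mathcal A_k$ and a trellis $\tau$ of the given layout, and name the elements by their positions in that layout.

For a given $X\subseteq E$, form a directed graph whose vertices are the pairs $(i,q)$, where $0\le i\le\ell$ and $q$ is a state of $\mathcal A_k$. For $b\in\{0,1\}$, draw an arc with label $b$ from $(i-1,q)$ to $(i,q')$ if $\mathcal A_k$ moves from $q$ to $q'$ on reading $\tau_i$, the $i$-th letter of $X$, and $b$. The paths from the initial state in layer $0$ to the accepting states in layer $\ell$ spell exactly the sets $Y$ with $X\lessdot Y$ and $Y\reach E$. The graph has size $O_k(n)$, so in time $O_k(n)$ we find such a set $Y$ or see that there is none.

Start with $X=\emptyset$. If there is no $Y$, then there is no layout of width at most $k$. Otherwise replace $X$ by $Y$, and repeat until $X=E$. After the first step we always have $X\reach E$. Hence $\lambda(X)\le k$, and the next $Y$ exists unless $X=E$. After $\ell$ steps, the order in which the elements were added is a layout of width at most $k$.
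\end{proof}

\subsection{Iterative compression}
It remains to supply the layouts of width at most $3k$.

\begin{THM}\label{thm:main}
Fix a finite field $\F$. There are a computable function $f$ and an algorithm with the following property. The algorithm receives an integer $k\ge0$ and $n$ subspaces of $\F^r$, described by spanning sets with $m$ vectors in total. In time $O(f(k)n^3+rm^2)$, it returns a linear layout of width at most $k$ or correctly reports that there is none.
\end{THM}
\begin{proof}
Apply Lemma~\ref{lem:pre}. The only layout of $\V_1$ has width $0$. For $\ell=2,\ldots,n$, take the layout of $\V_{\ell-1}$ of width at most $k$ found so far, and append $\ell$ to it. For all subspaces $L$ and $R$,
\[
\dim\bigl(L\cap(R+V_\ell)\bigr)\le\dim(L\cap R)+\dim V_\ell,
\]
because $(L\cap(R+V_\ell))/(L\cap R)$ embeds in $(R+V_\ell)/R$. As $\dim V_\ell\le2k$, the new layout has width at most $3k$, and we apply Proposition~\ref{prop:compress} to it.

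If $\V_\ell$ has no layout of width at most $k$, then we reject. This is correct because deleting subspaces from a layout does not increase its width. Otherwise the last round gives a layout of $\V_n$ of width at most $k$, and by Lemma~\ref{lem:pre} it has the same width for the input. The preprocessing takes time $O(n+rm^2)$, and each of the $n-1$ rounds takes time $O_k(n^2)$.
\end{proof}

\section{Application to path-width of matroids and linear rank-width of graphs}\label{sec:app}

The two principal consequences follow by the reductions used in~\cite{JKO}.

A \emph{path-decomposition} of a matroid $M$ with ground set $E$ is an ordering of $E$. Its width is the maximum of $r_M(X)+r_M(E-X)-r_M(E)$ over its initial segments $X$. The \emph{path-width} of $M$ is the least width of a path-decomposition.

\begin{COR}
Given $k$ and a matrix over $\F$ with $n$ columns and at most $n$ rows, we can, in time $O_k(n^3)$, find a path-decomposition of width at most $k$ of the matroid it represents, or conclude that there is none.
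\end{COR}
\begin{proof}
Apply Theorem~\ref{thm:main} to the subspaces spanned by the single columns.
\end{proof}

For a set $X$ of vertices of a graph, let $\rho(X)$ be the rank over $GF(2)$ of the submatrix of the adjacency matrix with columns in $X$ and rows outside $X$. A \emph{linear rank-decomposition} is an ordering of the vertices, and its width is the maximum of $\rho$ over its initial segments.

\begin{COR}
Given $k$ and a graph with $n$ vertices, we can, in time $O_k(n^3)$, find a linear rank-decomposition of width at most $k$ or conclude that there is none.
\end{COR}
\begin{proof}
Let $V_i\subseteq GF(2)^n$ be spanned by the $i$-th unit vector and the $i$-th column of the adjacency matrix. Then $\dim\spn X=\abs X+\rho(X)$, and so $\lambda=2\rho$. Apply Theorem~\ref{thm:main} with the parameter $2k$.
\end{proof}

\section{Discussions}\label{sec:disc}

Our proof gives a poor bound on $f$. Each level of $\Phi_0$ calls for the subset construction, so the bound is a tower of exponentials of height $O(k)$. In contrast, the dynamic programming in~\cite{JKO} takes $2^{O(\theta k+\theta^2)}n$ steps on a branch-decomposition of width $\theta$. That estimate yields a further result of~\cite{JKO}, a polynomial-time algorithm for path-width when the branch-width is bounded, which we do not reprove.

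On the other hand, Proposition~\ref{prop:formula} does not involve a field. In any matroid, the connectivity $r_M(X)+r_M(E-X)-r_M(E)$ is at most $j$ if and only if the union of a basis of $X$ and a basis of $E-X$ can be made independent by deleting at most $j$ elements. Thus $\Phi_0(\emptyset,E)$ gives an explicit monadic second-order sentence that defines path-width at most $k$ among all matroids. For $\F$-representable matroids, such a sentence was constructed in~\cite{KKKO} from the bound on the size of the excluded minors.

The finite field is needed only to evaluate the formula quickly. Our method therefore does not answer the following question, asked for matroids in~\cite{JKO} and in general by Korhonen and Oum~\cite[Problem~7.1]{KO}.

\begin{QUE}
Let $\lambda$ be an integer-valued symmetric submodular function with $\lambda(\emptyset)=0$, given by an oracle. Is it fixed-parameter tractable, with parameter $k$, to decide whether $\emptyset\reach E$?
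\end{QUE}

\end{document}
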